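# A short proof of the Serre–Stark basis theorem for Hilbert modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achimescu and Saha found a basis of theta series for the Hilbert modular forms of weight 1/2 over a totally real field of narrow class number one, assuming that no prime of the level splits. We give a short proof that uses no newforms, no $L$-functions, no representation theory, and no earlier theorem that weight 1/2 forms are theta series. The hypothesis on the level turns out to be unnecessary.

## 1. The theorem

### Notation

Let $F$ be a totally real field of degree $n$ and narrow class number one. Let $R$ be its ring of integers, $U$ the unit group, and $R^+$ the set of totally positive elements of $R$. Every nonzero ideal has a generator in $R^+$, and every totally positive unit is a square.

Fix a set $T$ of representatives of $R^+/U^2$. It contains exactly one generator of each nonzero ideal. A *prime* means a prime element of $T$. Let $\delta\in T$ generate the different.

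Embed $F$ in $\mathbb R^n$. For $z\in\mathbb C^n$ put $e(z)=\exp(2\pi i\sum z_j)$ and $N(z)=\prod z_j$. For $z\in\mathbb H^n$ and $\xi\in F$ write $q^\xi=e(\xi z/2)$.

All Hecke characters below have finite order and are trivial at the infinite places. For such a character $\chi$, let $r(\chi)\in T$ generate its conductor. Put
$$\chi^*(x)=\prod_{v\mid r(\chi)}\chi_v(x)^{-1}\qquad (x\in R\text{ prime to }r(\chi)),$$
and $\chi^*(x)=0$ for all other $x\in F$. This is a primitive Dirichlet character modulo $r(\chi)$, trivial on $U$. For totally positive $t\in F$, let $\epsilon_t$ be the Hecke character of $F(\sqrt t)/F$, and put
$$\theta_{\chi,t}=\sum_{x\in R}\chi^*(x)\,q^{tx^2},\qquad \theta=\sum_{x\in R}q^{x^2}.$$

For a nonzero ideal $\mathfrak c$ divisible by 4, let
$$\Gamma_{\mathfrak c}=\left\{\begin{pmatrix}a_\gamma&b_\gamma\\c_\gamma&d_\gamma\end{pmatrix}\in SL_2(F):\ a_\gamma,d_\gamma\in R,\ \ b_\gamma\in2\delta^{-1}R,\ \ c_\gamma\in2^{-1}\delta\mathfrak c\right\},$$
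and put $h(\gamma,z)=\theta(\gamma z)/\theta(z)$. Let $\psi$ have conductor dividing $\mathfrak c$, and put $\psi_{\mathfrak c}=\prod_{v\mid\mathfrak c}\psi_v$. The space $M(\mathfrak c,\psi)$ consists of the holomorphic functions on $\mathbb H^n$ satisfying
$$f(\gamma z)=\psi_{\mathfrak c}(a_\gamma)\,h(\gamma,z)\,f(z)\qquad(\gamma\in\Gamma_{\mathfrak c}).$$
As usual, holomorphy at the cusps is also required when $F=\mathbb Q$. These are the conventions of [AS].

> **Theorem.** Let $\mathfrak c$ be any nonzero ideal divisible by 4. Let $\psi$ be a finite order Hecke character, trivial at infinity, with conductor dividing $\mathfrak c$. Then the series $\theta_{\chi,t}$ with
> $$t\in T,\qquad \psi=\chi\epsilon_t,\qquad 4r(\chi)^2t\mid\mathfrak c$$
> form a basis of $M(\mathfrak c,\psi)$.

### Previous results

Serre and Stark [SS] proved the theorem for $F=\mathbb Q$. Over totally real fields, Shimura [Sh2] proved that theta series span the weight 1/2 forms of all levels taken together. Gelbart and Piatetski-Shapiro [GP] obtained a spanning theorem by representation theory, an approach proposed in Deligne's letter appended to [SS]. These spanning theorems do not specify a basis at a given level.

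Achimescu and Saha [AS] proved the theorem above under the additional hypothesis that each prime dividing $\mathfrak c$ is the only prime of $F$ over its rational prime. Theirs is the only proof over $F$ that I know, though I have not been able to search the recent literature. It uses:

1. Shimura's spanning theorem and his rationality theorem;
2. an explicit formula for $h(\gamma,z)$, and commutation relations among Hecke, symmetry and trace operators;
3. the Serre–Stark theory of newforms;
4. functional equations of $L$-series and a comparison of Euler factors, which is where the additional hypothesis enters.

### What is new

The proof below uses none of items 1–4, and it covers every level. It rests on three observations.

* An algebraic relation among $f(z),f(2z),f(4z),\dots$ supplies all the integrality that is needed (Step 1).
* A nonzero form has a linear combination of translates that is a nonzero theta series. So it cannot be orthogonal to all theta series (Step 3).
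* The condition $4r(\chi)^2t\mid\mathfrak c$ says exactly that the exponents at the cusp $0$ are integral (Step 5).

Step 1 is modelled on Eisenstein's theorem on the denominators of algebraic power series. Step 2 is the recurrence argument of [SS, §5], adapted to weaker integrality. Treating the span of all theta series as a module for $SL_2(F)$ is in the spirit of Deligne's letter and [GP]. Step 4 uses a classical decomposition of periodic functions, which we prove.

## 2. Background

We quote four foundational facts. Fact (C) is the classical modularity of theta series, and the others are the weight 1/2 cases of the general theory. Let $\mathcal M$ be the space of weight 1/2 forms, with automorphy factor $h$, on all congruence subgroups of $\Gamma_{4R}$.

**(A) Fourier expansions and dimensions** (see [Fr], [Si]). The Fourier exponents of a Hilbert modular form are zero or totally positive. On a fixed congruence subgroup, the forms of parallel weight $k/2$ form a space of finite dimension $O(k^n)$. (The dimension bound in half-integral weight follows from the one in even weight on multiplying by a power of $\theta$.)

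Consequently any $n+2$ elements of $\mathcal M$ are algebraically dependent, because there are $\binom{k+n+1}{n+1}$ monomials of degree $k$ in them.

**(B) The Petersson product** (see [Sh1], [Sh2]). The formula
$$\langle f,g\rangle=\operatorname{vol}(\Gamma\backslash\mathbb H^n)^{-1}\int_{\Gamma\backslash\mathbb H^n}f\,\bar g\,N(y)^{1/2}\,\frac{dx\,dy}{N(y)^2},$$
with $\Gamma$ sufficiently small, defines an inner product on $\mathcal M$. No cuspidality is needed, since the contribution of a cusp is bounded by a multiple of $\int_1^\infty Y^{-3/2}dY$. For $\gamma\in GL_2(F)$ of totally positive determinant, and either choice of square root, the operator
$$f\mapsto f|\gamma=N(\det\gamma)^{1/4}N(c_\gamma z+d_\gamma)^{-1/2}f(\gamma z)$$
preserves $\mathcal M$ and is unitary. For $\gamma\in\Gamma_{4R}$, the factor $h(\gamma,z)$ is $N(c_\gamma z+d_\gamma)^{1/2}$ times a constant of modulus one.

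**(C) Theta series are modular** ([Sh2, Lemma 4.1, pp. 784–785, Proposition 3.2]). Let $\mathcal S$ be the span of the indicator functions of the cosets $x_0+L$, where $x_0\in F$ and $L$ is a nonzero fractional ideal. Put
$$\Theta=\operatorname{span}\Big\{\sum_{x\in F}\eta(x)q^{tx^2}:\ \eta\in\mathcal S,\ t\in F\text{ totally positive}\Big\}.$$
Then $\Theta\subset\mathcal M$. Moreover $\theta_{\chi,t}\in M(4r(\chi)^2tR,\chi\epsilon_t)$ for $t\in R^+$.

**(D) Hecke operators** ([Sh2, Propositions 5.3 and 5.4]). For each prime $p\nmid\mathfrak c$ there is an operator $T_{p^2}$ on $M(\mathfrak c,\psi)$ that replaces the coefficient $a(\xi)$ of $q^\xi$, for $\xi\in R$, by
$$a(p^2\xi)+\frac{\psi^*(p)}{N(p)}\Big(\frac{\xi}{p}\Big)a(\xi)+\frac{\psi^*(p)^2}{N(p)}\,a(\xi/p^2).$$
Here $(\frac{\cdot}{p})$ is the quadratic residue symbol, and $a$ vanishes outside $R$. A nonzero scalar multiple of $T_{p^2}$ is self-adjoint, so $T_{p^2}$ is diagonalizable.

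### Two consequences of Poisson summation

Put $j(z)=\prod_k(-iz_k)^{1/2}$. Poisson summation for a Gaussian gives
$$\sum_{x\in x_0+L}e\Big(-\frac{tx^2}{2z}\Big)=C\,j(z)\sum_{y\in\delta^{-1}L^{-1}}e(x_0y)\,q^{y^2/t},\tag{1}$$
where $C>0$ depends only on $L$ and $t$.

First, **$\Theta$ is stable under $f\mapsto f|\gamma$ for all $\gamma\in SL_2(F)$.** For $z\mapsto-1/z$ this is (1). A translation $z\mapsto z+b$ with $b\in F$ replaces $\eta(x)$ by $\eta(x)e(btx^2/2)$, which is again in $\mathcal S$. These elements generate $SL_2(F)$.

Second, take $L=rR$ with $r=r(\chi)$, multiply (1) by $\chi^*(x_0)$, and sum over $x_0\in R/rR$. Since $\chi^*$ is primitive, we have $\sum_{x_0}\chi^*(x_0)e(x_0y/r\delta)=\tau\,\overline{\chi^*(y)}$ for all $y\in R$, with a Gauss sum $\tau\ne0$. Hence
$$\theta_{\chi,t}(-1/z)=C'\,j(z)\,\theta_{\bar\chi,\,1/(r^2\delta^2t)}(z),\qquad C'\neq0.\tag{2}$$

## 3. Proof of the theorem

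Write
$$V=M(\mathfrak c,\psi),\qquad \chi_t=\psi\epsilon_t,\qquad \vartheta_t=\theta_{\chi_t,t}.$$
The character $\chi_t$ depends only on $t$ modulo squares, and the series $\vartheta_t$ depends only on the ideal $tR$. We must show that the $\vartheta_t$ with $t\in T$ and $4r(\chi_t)^2t\mid\mathfrak c$ form a basis of $V$. They lie in $V$ by (C).

Each $f\in V$ is invariant under $z\mapsto z+b$ for $b\in2\delta^{-1}R$, and under $z\mapsto u^2z$ for $u\in U$. Therefore
$$f=\sum_{\xi\in R^+\cup\{0\}}a(\xi)q^\xi,\qquad a(u^2\xi)=a(\xi)\quad(u\in U).$$

### Step 1. Denominators

**Lemma 1.** *The coefficients of any $f\in V$ lie in a finitely generated subring of $\mathbb C$.*

*Proof.* For $P\in\mathbb C[X_0,X_1,\dots]$ write $P[f]=P(f(z),f(2z),f(4z),\dots)$. By (A) and (B) there is a nonzero $P$ with $P[f]=0$. Choose one of least total degree. After replacing $z$ by $z/2^k$ and renumbering the variables, we may assume that $X_0$ occurs in $P$. Then $P_0=\partial P/\partial X_0$ is nonzero and has smaller degree, so $P_0[f]\ne0$.

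Order $R$ by the trace, breaking ties by a fixed real embedding. This total order is compatible with addition. In $R^+\cup\{0\}$, the least element is $0$ and every element has finitely many predecessors. Let $\kappa q^\nu$ be the lowest nonzero term of $P_0[f]$.

Let $\xi\in R^+$ with $\xi>\nu$, and put $g=\sum_{\mu<\xi}a(\mu)q^\mu$. All exponents of $f-g$ are at least $\xi$. So all exponents of $(f-g)^2$, and of $(f-g)(2^kz)$ for $k\geq1$, are at least $2\xi$. Taylor's formula and $P[f]=0$ give
$$P[g]=-P_0[f]\cdot(f-g)+(\text{terms with exponent}\geq2\xi).$$
As $\nu+\xi<2\xi$, the coefficient of $q^{\nu+\xi}$ in $P[g]$ is $-\kappa\,a(\xi)$. But every coefficient of $P[g]$ lies in the ring generated by the coefficients of $P$ and the $a(\mu)$ with $\mu<\xi$. By induction, all $a(\xi)$ lie in the ring generated by $\kappa^{-1}$, the coefficients of $P$, and the finitely many $a(\mu)$ with $\mu\le\nu$. ∎

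### Step 2. The coefficients at almost all primes

**Lemma 2.** *There is a positive rational integer $D\in\mathfrak c$ such that, for all $f\in V$ and $\xi\in R^+$:*

1. *$a(\xi)=0$ if some prime $p\nmid D$ divides $\xi$ to an odd order;*
2. *$a(\xi x^2)=\chi_\xi^*(x)\,a(\xi)$ for all $x\in R$ prime to $D$.*

*Proof.* Apply Lemma 1 to a basis of $V$. This gives a finitely generated, hence noetherian, ring $A\subset\mathbb C$ such that the coefficients of each $f\in V$ lie in a finitely generated $A$-module $\Lambda_f\subset\mathbb C$.

By the Nullstellensatz there is a ring homomorphism $A\to\overline{\mathbb Q}$. Its image is integral over $\mathbb Z[1/D]$ for some positive integer $D$, which we may take in $\mathfrak c$. Fix a prime $p\nmid D$ and put $Q=N(p)$. Then $1/Q$ is not integral over $A$, since otherwise the homomorphism would make it integral over $\mathbb Z[1/D]$.

It suffices to prove (1) for this $p$ and (2) for $x=p$, because (2) holds for units and is multiplicative in $x$. Both assertions are linear in $f$, so by (D) we may assume that $T_{p^2}f=\lambda f$.

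Fix $m\in R^+$ with $p^2\nmid m$. Put $u_k=a(mp^{2k})$, $\omega=\psi^*(p)$ and $\varepsilon=(\frac mp)$. By (D),
$$u_1=(\lambda-\omega\varepsilon/Q)\,u_0,\qquad u_{k+2}=\lambda u_{k+1}-(\omega^2/Q)\,u_k\quad(k\ge0).$$
Choose $\alpha,\beta$ with $\alpha+\beta=\lambda$ and $\alpha\beta=\omega^2/Q$. Since $\omega$ is a root of unity, one of them, say $\beta$, is not integral over $A$. The recurrence gives
$$u_{k+1}-\alpha u_k=\beta^kv,\qquad\text{where } v=(\beta-\omega\varepsilon/Q)\,u_0 .$$
Thus $vA[\beta]$ is contained in the finitely generated $A$-module $\Lambda_f+\alpha\Lambda_f$. Since $A$ is noetherian and $\beta$ is not integral, $v=0$. Hence $u_{k+1}=\alpha u_k$ for all $k$.

If $u_0=0$, all $u_k$ vanish. Otherwise $\beta=\omega\varepsilon/Q$. As $\beta\ne0$, this forces $p\nmid m$ and $\alpha=\omega\varepsilon=\chi_m^*(p)$. In either case both assertions hold for every $\xi=mp^{2k}$. ∎

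### Step 3. Every form is a sum of theta series

**Lemma 3.** *$V\subset\Theta$.*

*Proof.* Since $V$ is finite-dimensional, it suffices to show that any $f\in V$ orthogonal to $V\cap\Theta$ is zero.

We first show that $f$ is orthogonal to all of $\Theta$. The group $\Gamma_{\mathfrak c}$ acts unitarily on $\mathcal M$ by
$$g\mapsto\psi_{\mathfrak c}(a_\gamma)^{-1}h(\gamma,z)^{-1}g(\gamma z).$$
This action preserves $\Theta$, its orbits are finite, and its fixed space is $V$. For $g\in\Theta$, the average $g_0$ of the orbit of $g$ therefore lies in $V\cap\Theta$, and $\langle f,g\rangle=\langle f,g_0\rangle=0$.

Translations are unitary and preserve $\Theta$. So every translate $f(z+b)$ with $b\in F$ is also orthogonal to $\Theta$.

Suppose $f\ne0$. A nonzero constant does not have weight 1/2, so $a(t)\neq0$ for some $t\in R^+$. By Lemma 2 we may choose $t$ so that all its prime factors divide $D$. Consider the subseries
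$$f_t=\sum_{y\in R,\ (y,D)=1}a(ty)\,q^{ty}\ne0 .$$
It is obtained by multiplying $a(\xi)$ by a function of $\xi\in R/tDR$. Any such function is a linear combination of additive characters $\xi\mapsto e(b\xi/2)$ with $b\in F$. So $f_t$ is a linear combination of translates of $f$, and $f_t\perp\Theta$.

On the other hand, by Lemma 2(1) only squares $y$ contribute to $f_t$. Lemma 2(2) then gives
$$f_t=\frac{a(t)}2\sum_{x\in R,\ (x,D)=1}\chi_t^*(x)\,q^{tx^2}\in\Theta .$$
Thus $\langle f_t,f_t\rangle=0$, a contradiction. ∎

### Step 4. The characters

**Lemma 4.** *Every $f\in V$ is a finite linear combination of the series $\vartheta_t$, $t\in T$.*

*Proof.* Every totally positive element of $F$ equals $tx^2$ for a unique squarefree $t\in T$ and an $x\in F^\times$ that is unique up to sign. So by Lemma 3 we can write
$$f=\sum_t\sum_{x\in F}\eta_t(x)\,q^{tx^2},$$
with finitely many squarefree $t\in T$ and even functions $\eta_t\in\mathcal S$. Then $2\eta_t(x)=a(tx^2)$ for $x\ne0$.

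Fix $t$ and put $r=r(\chi_t)$. As $t$ is squarefree, $tx^2\in R$ implies $x\in R$. So $\eta_t$ is supported on $R$. It is periodic modulo some $B\in R^+$, which we take divisible by $rD$. Every residue class has a nonzero representative, so Lemma 2(2) shows that $\eta_t$ belongs to
$$E=\{\eta:R/BR\to\mathbb C\ :\ \eta(ux)=\chi_t^*(u)\eta(x)\text{ for all }u\in(R/BR)^\times\text{ and all }x\}.$$

Every element of $R/BR$ is a unit times a divisor $m\in T$ of $B$. So $\eta\in E$ is determined by its values at these divisors. If $r\nmid B/m$, then by the definition of the conductor there is a unit $u\equiv1\pmod{B/m}$ with $\chi_t^*(u)\ne1$. Since $um\equiv m\pmod B$, this forces $\eta(m)=0$. Hence
$$\dim E\le\#\{m\in T: mr\mid B\}.$$

For each $m\in T$ with $mr\mid B$, the function $x\mapsto\chi_t^*(x/m)$ lies in $E$. It equals 1 at $m$ and vanishes outside $mR$. These functions are therefore triangular with respect to divisibility, so they are independent and form a basis of $E$. Expand $\eta_t$ in this basis, and note that
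$$\sum_{x\in R}\chi_t^*(x/m)\,q^{tx^2}=\vartheta_{tm^2}.\qquad∎$$

### Step 5. Independence and the level

We use the following observation twice.

> **(L)** Let $g=\sum_i\lambda_i\theta_{\phi_i,s_i}$ be a finite sum, where the $\phi_i$ are Hecke characters and the totally positive $s_i\in F$ generate distinct fractional ideals. If $s_kR$ is maximal among these ideals under inclusion, then the coefficient of $q^{s_k}$ in $g$ is $2\lambda_k$.

Indeed, $s_k=s_ix^2$ with $x\in R$ implies $s_kR\subset s_iR$. Hence $i=k$ and $x=\pm1$.

Applying (L) to the nonzero terms of a linear relation shows that the $\vartheta_t$, $t\in T$, are linearly independent.

Now let $f\in V$. By Lemma 4, $f=\sum_{t\in I}\lambda_t\vartheta_t$ with $I\subset T$ finite and all $\lambda_t\ne0$. Let $c\in T$ generate $\mathfrak c$, and put
$$s_t=\frac{c}{4r(\chi_t)^2t}.$$
It remains to prove that $s_t\in R$ for every $t\in I$.

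Put $wz=-4/(c\delta^2z)$ and $g(z)=j(z)^{-1}f(wz)$. By (2),
$$g=\sum_{t\in I}\lambda_t'\,\theta_{\bar\chi_t,\,s_t},\qquad\text{with all }\lambda'_t\ne0.\tag{3}$$
The ideals $s_tR$ are distinct. For if $s_tR=s_{t'}R$, then $s_t/s_{t'}\in U^2$, so $t/t'$ is a square. Then $\chi_t=\chi_{t'}$, whence $tR=t'R$ and $t=t'$.

We claim that all exponents of $g$ lie in $R$. For $b\in2\delta^{-1}R$ we have
$$w(z+b)=\gamma(wz),\qquad\gamma=\begin{pmatrix}1&0\\-c\delta^2b/4&1\end{pmatrix}\in\Gamma_{\mathfrak c}.$$
By the definition of $V$, the meromorphic function $f/\theta$ is invariant under $\gamma$. So $(f/\theta)(wz)$ has period $b$. By (2), $j(z)^{-1}\theta(wz)$ is a constant multiple of $\theta(cz/4)$, which has period $b$ because $4\mid c$. The product of these two functions is $g$. Thus $g$ has every $b\in 2\delta^{-1}R$ as a period, which proves the claim.

Finally, given $t\in I$, choose $t'\in I$ such that $s_{t'}R$ contains $s_tR$ and is maximal among the ideals occurring in (3). By (L), $q^{s_{t'}}$ occurs in $g$ with nonzero coefficient. Therefore $s_tR\subset s_{t'}R\subset R$. This says that $4r(\chi_t)^2t\mid\mathfrak c$, and the theorem is proved. ∎

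## References

The numbered references to [Sh2] follow those given in [AS].

* **[AS]** S. Achimescu and A. Saha, *Hilbert modular forms of weight 1/2 and theta functions*, arXiv, March 2008.
* **[Fr]** E. Freitag, *Hilbert Modular Forms*, Springer, 1990, Chapters I–II.
* **[GP]** S. Gelbart and I. Piatetski-Shapiro, *Distinguished representations and modular forms of half-integral weight*, Invent. Math. 59 (1980), 145–188.
* **[SS]** J.-P. Serre and H. M. Stark, *Modular forms of weight 1/2*, in Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977, 27–67.
* **[Sh1]** G. Shimura, *On Eisenstein series of half-integral weight*, Duke Math. J. 52 (1985), 281–314.
* **[Sh2]** G. Shimura, *On Hilbert modular forms of half-integral weight*, Duke Math. J. 55 (1987), 765–838.
* **[Si]** C. L. Siegel, *Lectures on Advanced Analytic Number Theory*, Tata Institute, 1961, Chapter III.
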